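\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A sharp mass bound for Schr\"odinger--Newton equations]{A sharp mass bound for positive solutions of Schr\"odinger--Newton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every positive finite-energy solution of the Schr\"odinger--Newton system
\[
\begin{cases}
\Delta u-V(x)u+\Psi u=0,\quad &x\in\R^3,\\
\Delta\Psi+\frac12u^2=0,&x\in\R^3,
\end{cases}
\]
with $V$ between two positive constants, satisfies
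\[
\int_{\R^3}(|\nabla u|^2+u^2)\le C\Big(1+\sup_{x}|x|^2\osc_{B_1(x)}V\Big).
\]
No symmetry, smallness or concentration is assumed, and the linear dependence is optimal. Thus positive solutions with arbitrarily many bumps, which are known for radial $V\approx V_0+a|x|^{-m}$ with $a>0$ and $\frac12\le m<1$, do not exist when $V=V_0+a|x|^{-m}+O(|x|^{-2})$ with $m\ge1$. For regular tails with $m>1$ we show that the positive solutions form a compact set, while there are infinitely many non-radial sign-changing solutions. For weak potentials we find the exact number of positive solutions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subject of this paper is the Schr\"odinger--Newton system
\begin{equation}\label{SN}
\begin{cases}
\Delta u-V(x)u+\Psi u=0,\quad &x\in\R^3,\\
\Delta\Psi+\frac12u^2=0,&x\in\R^3.
\end{cases}
\end{equation}
It describes a stationary quantum state $u$ that is subject to an external potential $V$ and to its own gravitational potential $\Psi$; see \cite{Penrose}. By a solution we always mean a real function $u\in H^1(\R^3)$ which satisfies \eqref{SN} with
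\[
\Psi(x)=\Psi_u(x)=\frac1{8\pi}\int_{\R^3}\frac{u^2(y)}{|x-y|}\,dy .
\]
In other words, $u$ solves the Choquard equation
\begin{equation}\label{Ch}
-\Delta u+V(x)u=\Psi_u u ,
\end{equation}
for which we refer to the survey \cite{MVS}. We call $\int u^2$ the mass of $u$.

When $V\equiv1$ there is, up to translations, exactly one positive solution $U$ \cite{Lieb,MZ}, and it is nondegenerate \cite{Lenzmann,WW}; see Theorem \ref{known}. There are also infinitely many radial solutions which change sign \cite{Lions}.

For non-constant $V$, positive solutions may have several bumps. Wei and Winter \cite{WW} found such solutions of the semiclassical problem
\begin{equation}\label{semi}
-\varepsilon^2\Delta u+V(x)u=\varepsilon^{-2}\Psi_uu ,
\end{equation}
with a fixed number of bumps and $\varepsilon\to0$. Uniqueness and non-existence results for concentrating families are proved in \cite{LPW,GLWY}. For $\varepsilon=1$, a positive solution is obtained without symmetry in \cite{MPS}, and symmetric solutions are studied in \cite{CS}.

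Hu, Jevnikar and Xie \cite{HJX} considered radial potentials $V\ge V_0>0$ such that
\begin{equation}\label{tail}
V(x)=V_0+\frac a{|x|^m}+O\Big(\frac1{|x|^{m+\theta}}\Big)\quad\text{as }|x|\to\infty,
\end{equation}
where $a,\theta>0$. For $\frac12\le m<1$ and every large $s$ they constructed a positive solution with $s$ bumps on a circle of radius comparable to $(s\log s)^{1/(1-m)}$. Solutions on two circles were added in \cite{CY}. The construction breaks down for $m\ge1$, and this case is left open in \cite[Remark 3.1]{HJX}. The local equation $-\Delta u+Vu=u^p$ suggests that the restriction could be technical. For that equation, positive solutions with arbitrarily many bumps exist for every $m>1$ \cite{WY}, and also for many potentials without symmetry \cite{AW,CPS,dPWY}. Infinitely many non-radial positive solutions of \eqref{Ch} have indeed been asserted for $m\ge3$; see \cite{GY} and the statement of that result in \cite[Section 1]{CY}.

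We show that the restriction is a real one: for $m\ge1$ the number of bumps is bounded. This follows from an a priori estimate for all positive solutions. Our standing assumption is

\medskip
\begin{itemize}
\item[$(V)$] $V$ is measurable and $A^{-1}\le V\le A$ in $\R^3$, for some constant $A\ge1$.
\end{itemize}
\medskip

\begin{theorem}\label{main1}
Let $V$ satisfy $(V)$ and
\[
K:=\sup_{x\in\R^3}|x|^2\osc_{B_1(x)}V<\infty .
\]
Then every positive solution of \eqref{SN} satisfies
\[
\int_{\R^3}(|\nabla u|^2+u^2)\le C(1+K),
\]
where $C$ depends only on $A$.
\end{theorem}

The theorem applies to \eqref{tail}, without symmetry and for either sign of $a$, as soon as $m\ge1$ and $m+\theta\ge2$. It also applies for $m\ge1$ and any $\theta$ if the remainder has gradient $O(|x|^{-2})$. The power $2$ in the definition of $K$ cannot be lowered, because of \cite{HJX}. The linear dependence on $K$ is optimal as well; see Remark \ref{sharp}.

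If $|\nabla V|\le C(1+|x|)^{-2}$, we may apply the theorem to $V(\varepsilon x)$, for which $K\le C/\varepsilon$. Hence every positive solution of \eqref{semi} with $\varepsilon\le1$ has $\int u^2\le C\varepsilon^2$. A spike has mass of order $\varepsilon^3$, so there are at most $C/\varepsilon$ spikes. For the local Neumann problem in three dimensions, the number of spikes can be of order $(\varepsilon|\log\varepsilon|)^{-3}$ \cite{LNW}.

We deduce Theorem \ref{main1} from an inequality which requires no rate of decay. We write $\partial_r=|x|^{-1}x\cdot\nabla$.

\begin{theorem}\label{main2}
For every $A\ge1$ there are $\delta,C>0$ with the following property. Let $V=V_1+V_2$ satisfy $(V)$, where $V_1\in C^1(\R^3)$, and let $L\ge1$ be such that
\[
|\nabla V_1|+|V_2|\le\delta\quad\text{for }|x|\ge L .
\]
Put $g=|V_2|+(|\nabla V_1|-A\,\partial_rV_1)_+$. Then every positive solution of \eqref{SN} satisfies
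\begin{equation}\label{ineq}
\Big(\int_{\R^3}u^2\Big)^2\le C\Big(L\int_{\R^3}u^2+\int_{|x|\ge L}|x|^2g\,u^2\Big).
\end{equation}
\end{theorem}

Suppose for instance that $|\nabla V|\le C(1+|x|)^{-m-1}$ with $0<m<1$. Then \eqref{ineq} says that, for a positive solution of large mass $M$, the mean of $|x|^{1-m}$ with respect to $u^2$ is at least $cM$. So the radius found in \cite{HJX} is, up to the logarithm, the smallest possible for any positive solution of that mass.

We can say more about the solution set when the tail of $V$ is regular. We normalize $V_0=1$ and consider functions $W$ such that

\medskip
\begin{itemize}
\item[$(H)$] $W\in C^1(\R^3)$ and, for some $a\ne0$ and $m>0$,
\[
W(x)\to0,\qquad \nabla W(x)=-am\,\frac{x}{|x|^{m+2}}+o\Big(\frac1{|x|^{m+1}}\Big)\qquad\text{as }|x|\to\infty .
\]
\end{itemize}

\begin{theorem}\label{main3}
Let $V=1+W>0$, where $W$ satisfies $(H)$ with $m>1$ or with $a<0$.
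\begin{enumerate}
\item[(i)] The positive solutions of \eqref{SN} form a compact subset of $H^1(\R^3)$. For a residual set of small $h\in C^1(\R^3)$ supported in $\overline B_1$, the problem with potential $V+h$ has only finitely many positive solutions.
\item[(ii)] Problem \eqref{SN} has a sequence of non-radial sign-changing solutions whose norms tend to infinity.
\end{enumerate}
\end{theorem}

So for $m>1$ there are still infinitely many non-radial solutions, even without symmetry, but those of high energy must change sign. For weak potentials we can count all the positive solutions.

\begin{theorem}\label{main4}
Let $W$ satisfy $(H)$ with $m\ge1$, and suppose that all critical points of
\[
G(\xi)=\int_{\R^3}W(x)U^2(x-\xi)\,dx
\]
are nondegenerate. Then for all small $\varepsilon>0$ the number of positive solutions of \eqref{SN} with $V=1+\varepsilon W$ is finite and equal to the number of critical points of $G$. In particular, for
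\[
V(x)=1+\varepsilon(1+|x|^2)^{-m/2},\qquad m\ge1,
\]
and $\varepsilon>0$ small, there is exactly one positive solution, and it is radial.
\end{theorem}

The last potential satisfies \eqref{tail}. Hence the assertion for $m\ge3$ recalled above is false.

The reason behind these results is that two bumps at distance $d$ attract each other with a force of order $d^{-2}$. A potential with $|\nabla V|\le K|x|^{-2}$ should therefore hold only about $K$ bumps apart. The difficulty is that, without an energy bound, a positive solution need not be a sum of bumps. It could be spread along curves or surfaces, and in Remark \ref{sharp} it is a diffuse cloud.

Our proof uses no description of the solution. We show that where $u$ is small, its stress tensor exerts almost no pressure. We cover the rest of space by disjoint balls and test the equation with the vector field that equals $x$ outside the balls and is constant on each of them. This field is monotone, so gravity contributes with one sign, and the stresses inside the balls drop out. We then let the balls grow and merge. Positivity of $u$ bounds $\Psi_u$, and the divergence of the harmonic series then prevents the balls from merging too fast.

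Several tools come from other problems. Growing and merging balls were introduced by Jerrard \cite{Jerrard} and Sandier \cite{Sandier} for Ginzburg--Landau vortices. The estimate on the stress is a gradient bound in the spirit of Modica \cite{Modica}. Bounding the square of the mass by symmetrizing a Coulomb integral is the idea of Lieb's ionization bound \cite{Lieb84} and of its virial version by Lenzmann and Lewin \cite{LL}. There the interaction is repulsive and the kinetic term has a good sign, whereas here that term has to be removed. Local Pohozaev identities were applied to \eqref{semi} in \cite{LPW,GLWY}. For Theorem \ref{main3}(ii) we follow the approximation by large balls of Cerami, Devillanova and Solimini \cite{CDS}, and for $a>0$ we make the center of the ball an unknown.

Section \ref{sec:prelim} contains the local estimates. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:proof}, and Theorems \ref{main3} and \ref{main4} in Section \ref{sec:comp}.

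\section{An estimate for the stress of positive solutions}\label{sec:prelim}

We begin with the known facts on the autonomous problem. They are needed only for Theorem \ref{main4}.

\begin{theorem}[\cite{Lieb,MZ,Lenzmann,WW}]\label{known}
Let $V\equiv1$.

\noindent\emph{(Uniqueness)} Equation \eqref{Ch} has a smooth, positive, radial and strictly decreasing solution $U$, which decays exponentially together with its derivatives. Every positive solution is of the form $U_\xi=U(\cdot-\xi)$.

\noindent\emph{(Nondegeneracy)} The kernel in $H^1(\R^3)$ of the linearization of \eqref{Ch} at $U$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.
\end{theorem}

From now on $V$ satisfies $(V)$. Solutions are the critical points of the smooth functional
\[
J(u)=\frac12\|u\|^2-\frac14\int_{\R^3}\Psi_uu^2,\qquad \|u\|^2=\int_{\R^3}(|\nabla u|^2+Vu^2).
\]
We shall also use solutions in a ball $\Omega$ of radius at least $1$. These are functions $u\in H^1_0(\Omega)$, extended by zero, which satisfy \eqref{Ch} in $\Omega$. By Hardy's inequality $\Psi_u\le C\|u\|_{H^1}^2$. Hence solutions are bounded and locally of class $W^{2,p}$ for all $p<\infty$, up to the boundary, and $\Psi_u\in C^1(\R^3)$. We usually write $\Psi$ for $\Psi_u$.

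\begin{lemma}\label{decay}
Let $u\ne0$ be a solution in $\R^3$ or in a ball, with $\|u\|_{H^1}\le N$, and put $Z=\{\Psi\ge1/(2A)\}$. There are $C,c>0$, depending only on $A$ and $N$, such that:
\begin{enumerate}
\item[(i)] $Z$ is non-empty and is covered by at most $C$ unit balls, and $\int_{B_C(z)}u^2\ge c$ for all $z\in Z$;
\item[(ii)] $|u(x)|+|\nabla u(x)|\le Ce^{-c\dist(x,Z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ were empty, testing the equation with $u$ would give $u=0$. For $z\in Z$ and $r>0$, Hardy's inequality gives
\[
\frac1{2A}\le\Psi(z)\le CN\|u\|_{L^2(B_r(z))}+\frac{N^2}{8\pi r}.
\]
Taking $r$ large we get the lower bound in (i). Since the total mass is at most $N^2$, the set $Z$ is covered by a bounded number of balls $B_1(z_i)$ with $z_i\in Z$.

Elliptic estimates give $|u|\le C$. Outside $Z$ the function $|u|$ is a subsolution for $-\Delta+c^2$, where $c^2=1/(2A)$, while $\sum_ie^{-c|x-z_i|}$ is a supersolution. The comparison principle and gradient estimates give (ii).
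\end{proof}

In particular each solution decays exponentially, which justifies the integrations by parts below. For positive solutions there are local bounds that do not depend on the norm.

\begin{lemma}\label{universal}
Every positive solution in $\R^3$ satisfies
\[
u\le C,\qquad\Psi\le C,\qquad|\nabla u|\le Cu,
\]
where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Testing the equation with $\varphi^2/u$, where $\varphi\in C_c^\infty(\R^3)$, we get $\int\Psi\varphi^2\le\int(|\nabla\varphi|^2+V\varphi^2)$. Hence $\int_{B_1(x)}\Psi\le C$ for all $x$, and by Fubini's theorem
\begin{equation}\label{pot}
\int_{\R^3}\frac{u^2(y)}{1+|x-y|}\,dy\le C .
\end{equation}
This bounds $u$ in $L^2(B_2(x))$. By Minkowski's inequality it also bounds $\Psi$ in $L^2(B_2(x))$. Since $-\Delta u\le\Psi u$ and $2>\frac32$, the local boundedness theorem \cite[Theorem 4.1]{HL} gives $u\le C$. Together with \eqref{pot} this gives $\Psi\le C$. Now $|\Delta u|\le Cu$, and the last estimate follows from Harnack's inequality and the interior gradient estimate.
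\end{proof}

Given a decomposition $V=V_1+V_2$ with $V_1\in C^1(\R^3)$, we define the stress tensor of a solution by
\[
T=2\nabla u\otimes\nabla u-(|\nabla u|^2+qu^2)\,\mathrm{Id},\qquad q=V_1-\Psi .
\]
Since $\Delta u=(q+V_2)u$, we have
\begin{equation}\label{div}
\dv T=u^2\nabla\Psi+f,\qquad f=2V_2u\nabla u-u^2\nabla V_1 .
\end{equation}
Moreover, for every unit vector $\nu$,
\begin{equation}\label{Tbounds}
T\nu\cdot\nu\le|\nabla u|^2-qu^2,\qquad \tr T\le-3qu^2 .
\end{equation}
The next lemma bounds the pressure $T\nu\cdot\nu$ where $u$ is small.

\begin{lemma}\label{pressure}
For every $\eta>0$ there is $\delta\in(0,\eta]$, depending only on $A$ and $\eta$, with the following property. Let $u$ be a positive solution in $\R^3$. If $u(x)\le\delta$ and $|\nabla V_1|+|V_2|\le\delta$ in $B_{1/\delta}(x)$, then
\[
|\nabla u(x)|^2\le(q(x)+\eta)\,u^2(x).
\]
\end{lemma}

\begin{proof}
Otherwise there are potentials $V^j$ and positive solutions $u_j$ for which the statement fails with $\delta=\delta_j\to0$. After a translation it fails at $x=0$. By Lemma \ref{universal}, $u_j\to0$ locally uniformly. For every $r>0$,
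\[
|\nabla\Psi_j(x)|\le Cr\sup_{B_r(x)}u_j^2+\frac{\Psi_j(x)}r ,
\]
so $\nabla\Psi_j\to0$ locally uniformly as well. Along a subsequence, $q_j$ and $V^j-\Psi_j$ therefore converge locally uniformly to the same constant $\lambda$. Also, $u_j/u_j(0)$ converges in $C^1_{loc}$ to a function $v>0$ with
\[
\Delta v=\lambda v,\qquad|\nabla v|\le Cv,\qquad v(0)=1,\qquad|\nabla v(0)|^2\ge\lambda+\eta .
\]
Let $\sigma=\sup|\nabla v|/v$, so that $\sigma^2\ge\lambda+\eta$. Translate $v$ along a maximizing sequence, normalize, pass to the limit and rotate. We obtain $w>0$ with $\Delta w=\lambda w$, $|\nabla w|\le\sigma w$ and $\partial_1w(0)=\sigma w(0)$.

The function $\sigma w-\partial_1w$ is a non-negative solution of the same linear equation and vanishes at $0$. Hence it vanishes identically. The bound $|\nabla w|\le\sigma w$ then forces $\partial_2w=\partial_3w=0$. Thus $w=w(0)e^{\sigma x_1}$ and $\lambda=\sigma^2$, a contradiction.
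\end{proof}

\section{Proof of the main results}\label{sec:proof}

Fix $\eta=1/(20A)$ and let $\delta$ be given by Lemma \ref{pressure}. Let $V$, $L$ and $g$ be as in Theorem \ref{main2}, and let $u$ be a positive solution. Put
\[
M=\int_{\R^3}u^2,\qquad\Lambda=L+\frac1\delta+\frac1M\int_{|x|\ge L}|x|^2g\,u^2 .
\]
We have to prove that $M\le C\Lambda$. In this section $C$ and $c$ depend only on $A$. Constants which also depend on a parameter $\tau$ are written $C_\tau$.

Let $p_1,\dots,p_n$ be a maximal family of points of the compact set $\{u\ge\delta\}$ with mutual distances at least $1$. The family may be empty. By Lemma \ref{universal}, each of the disjoint balls $B_{1/2}(p_i)$ contains a mass at least $c$. Therefore
\begin{equation}\label{points}
n\le CM,\qquad\sum_{i=1}^n\frac1{1+|x-p_i|}\le C\Psi(x)\le C\quad\text{for all }x\in\R^3 .
\end{equation}

For $t\ge0$ we construct a finite family $\B_t$ of closed balls. One of them is called \emph{central} and the others \emph{ordinary}. Each point $p_i$ is assigned to exactly one ball, which contains it. The central ball is centered at the origin. A ball with $j$ assigned points has radius
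\begin{equation}\label{radii}
je^t\ \text{ if it is ordinary},\qquad \Lambda e^{2t}+(A+2)je^t\ \text{ if it is central}.
\end{equation}
We start with the central ball $\overline B_\Lambda(0)$ and the ordinary balls $\overline B_1(p_i)$, and we use two operations.
\begin{itemize}
\item[(a)] If two ordinary balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. Assign the points of both to it.
\item[(b)] If $\overline B_r(z)$ is ordinary and $\overline B_{(A+1)r}(z)$ meets the central ball, delete $\overline B_r(z)$ and assign its points to the central ball. The radius of the central ball increases by $(A+2)r$, so that it now contains $\overline B_r(z)$.
\end{itemize}
At $t=0$ we perform these operations, in any order, until neither applies. Then we keep the centers fixed and let the radii follow \eqref{radii}, until one of the operations applies again, and so on. Each operation lowers the number of ordinary balls, so there are finitely many in all. We denote by $\B_t$ the family left after all operations at time $t$. It has the following properties.
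\begin{itemize}
\item[(B1)] The balls of $\B_t$ are disjoint, and they cover $\{u\ge\delta\}\cup \overline B_{\Lambda e^{2t}}(0)$.
\item[(B2)] If $\overline B_r(z)\in\B_t$ and $s\ge0$, then $\overline B_{e^sr}(z)$ lies in a ball of $\B_{t+s}$.
\item[(B3)] On an ordinary ball of $\B_t$ of radius $r$ we have $|x|\ge Ar$.
\end{itemize}
For (B2), note that every radius satisfies $r'(t)\ge r(t)$. Moreover an inclusion between two balls persists when both radii are multiplied by the same factor greater than $1$.

We first show that the balls stay small.

\begin{lemma}\label{size}
Let $\tau\ge0$. For every $t\ge0$, each ball of $\B_t$ has radius at most
\[
e^{2t}\big(C_\tau\Lambda+Ce^{-\tau}M\big).
\]
\end{lemma}

\begin{proof}
For $t\ge\tau$ this follows from \eqref{radii} and $n\le CM$. It remains to show that up to time $\tau$ all radii are at most $C_\tau\Lambda$.

Consider an ordinary ball with $j$ points which occurs at any stage up to time $\tau$. Follow its history backwards, choosing at each merger a parent with at least half of the points. We arrive at an initial ball $\overline B_1(p)$. Along this chain the number of points at most doubles at each step. Hence for each $l\le j$ some ball of the chain has between $l$ and $2l$ points, one of which is $p$. Its diameter is at most $4le^\tau$. So at least $l$ of the points $p_i$ lie within $4le^\tau$ of $p$, and \eqref{points} gives
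\[
\sum_{l=1}^j\frac1{1+4le^\tau}\le C .
\]
Since the harmonic series diverges, $j\le C_\tau$.

It follows that, up to time $\tau$, the central ball receives at most $C_\tau$ points in each operation. By \eqref{radii}, the $l$-th point that it receives lies within $C_\tau(\Lambda+l)$ of the origin. If it has $j$ points at time $\tau$, then \eqref{points} with $x=0$ gives
\[
\log\frac{\Lambda+j+1}{\Lambda+1}\le\sum_{l=1}^j\frac1{\Lambda+l}\le C_\tau .
\]
Thus $j\le C_\tau\Lambda$, and the claim follows from \eqref{radii}.
\end{proof}

Let $O_t$ be the complement of the union of the balls of $\B_t$. Define
\[
X_t(x)=\begin{cases}x,&x\in O_t,\\ z,&x\in\overline B_r(z)\in\B_t,\end{cases}
\qquad
k_t(x,y)=\frac{(X_t(x)-X_t(y))\cdot(x-y)}{|x-y|^3}.
\]
If $x\in O_t$ and $y\in\overline B_r(z)\in\B_t$, then
\[
2(x-z)\cdot(x-y)=|x-y|^2+|x-z|^2-|y-z|^2\ge|x-y|^2 .
\]
Consequently
\begin{equation}\label{kout}
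k_t(x,y)\ge\frac{\mathbf 1_{O_t}(x)+\mathbf 1_{O_t}(y)}{2|x-y|}
\end{equation}
whenever $x$ or $y$ lies in $O_t$. If $x\in\overline B_r(z)$ and $y\in\overline B_{r'}(z')$ lie in different balls of $\B_t$, then
\begin{equation}\label{kin}
(z-z')\cdot(x-y)\ge|z-z'|\,\big(|z-z'|-r-r'\big)>0 .
\end{equation}
If they lie in the same ball, then $k_t=0$. So \eqref{kout} holds for all $x\neq y$, and in particular $k_t\ge0$. By symmetrization,
\begin{equation}\label{Gamma}
\Gamma(t):=-\int_{\R^3}u^2X_t\cdot\nabla\Psi=\frac1{16\pi}\iint k_t(x,y)u^2(x)u^2(y)\,dx\,dy\ \ge\ \frac12\int_{O_t}\Psi u^2 .
\end{equation}

\begin{lemma}\label{virial}
We have $\displaystyle\int_0^\infty e^{2t}\,\Gamma(t)\,dt\le CM$.
\end{lemma}

\begin{proof}
Multiply \eqref{div} by $X_t$ and integrate by parts in $O_t$ and in each ball. Across the boundary of a ball $B$ of radius $r_B$, with outer normal $\nu$, the field $X_t$ jumps by $r_B\nu$. We get
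\begin{equation}\label{identity}
\Gamma(t)=\int_{O_t}\tr T+\sum_{B\in\B_t}r_B\int_{\partial B}T\nu\cdot\nu+\int_{\R^3}X_t\cdot f .
\end{equation}

By (B1) and $\Lambda\ge L+1/\delta$, Lemma \ref{pressure} applies at every point of $\overline{O_t}$. With \eqref{Tbounds}, it gives $T\nu\cdot\nu\le\eta u^2$ and $q\ge-\eta$ there. Since $V_1\ge A^{-1}-\eta$ in $O_t$, we also have
\[
\frac14\Psi+3q=\frac14V_1+\frac{11}4q\ge\frac1{4A}-3\eta=2\eta\quad\text{in }O_t .
\]
Put $\mu(t)=\int_{O_t}u^2$. By \eqref{Tbounds}, \eqref{Gamma} and the last inequality,
\[
\frac12\Gamma(t)-\int_{O_t}\tr T\ge\int_{O_t}\Big(\frac14\Psi+3q\Big)u^2\ge2\eta\,\mu(t).
\]
Between two operations $\mu$ is of class $C^1$. Since $r_B'\ge r_B$,
\[
\sum_{B\in\B_t}r_B\int_{\partial B}T\nu\cdot\nu\le\eta\sum_{B\in\B_t}r_B'\int_{\partial B}u^2=-\eta\,\mu'(t).
\]

Finally, $X_t=0$ on the central ball. Elsewhere $|X_t(x)-x|\le|x|/A$ by (B3), so that
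\[
-X_t\cdot\nabla V_1\le\frac{|x|}A\big(|\nabla V_1|-A\,\partial_rV_1\big).
\]
Using also $|\nabla u|\le Cu$, we obtain $X_t\cdot f\le C|x|g\,u^2$ outside the central ball. Inserting these estimates in \eqref{identity} gives
\[
\frac12e^{2t}\,\Gamma(t)+\eta\,\big(e^{2t}\mu(t)\big)'\le Ce^{2t}\int_{|x|>\Lambda e^{2t}}|x|g\,u^2 .
\]
At an operation $\mu$ can only jump downwards. Integrating in $t$ and using the definition of $\Lambda$, we conclude that
\[
\frac12\int_0^\infty e^{2t}\,\Gamma(t)\,dt\le\eta M+\frac C\Lambda\int_{|x|>\Lambda}|x|^2g\,u^2\le CM .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $x\ne y$ let $t_*=t_*(x,y)$ be the first time at which $x$ and $y$ lie in the same ball. It is finite, because the central ball exhausts $\R^3$. We claim that
\begin{equation}\label{klow}
k_t(x,y)\ge\frac2{9|x-y|}\quad\text{for }0\le t<t_*-1 .
\end{equation}
If $x$ or $y$ lies in $O_t$, this follows from \eqref{kout}. Otherwise $x\in\overline B_r(z)$ and $y\in\overline B_{r'}(z')$ for two balls of $\B_t$. At time $t+1$ the two points still lie in different balls, so (B1) and (B2) give $d:=|z-z'|\ge2(r+r')$. Then $|x-y|\le3d/2$, and by \eqref{kin} we have $(z-z')\cdot(x-y)\ge d^2/2$. This proves \eqref{klow}.

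Fix $\tau\ge0$. By Lemma \ref{size},
\[
|x-y|\le2e^{2t_*}\big(C_\tau\Lambda+Ce^{-\tau}M\big).
\]
If $t_*>2$, we use $k_t\ge0$ and integrate \eqref{klow} over $(t_*-2,t_*-1)$. This yields
\begin{equation}\label{pair}
\int_0^\infty e^{2t}k_t(x,y)\,dt\ge\frac{c\,e^{2t_*}}{|x-y|}\ge\frac c{C_\tau\Lambda+Ce^{-\tau}M}.
\end{equation}

If $t_*\le2$, then $|x-y|\le C\Lambda$, since the proof of Lemma \ref{size} shows that all radii up to time $2$ are at most $C\Lambda$. By Lemma \ref{universal}, $\int_{B_r(x)}u^2\le8\pi r\Psi(x)\le Cr$. So these pairs have measure at most $C\Lambda M$ with respect to $u^2(x)u^2(y)\,dx\,dy$.

We integrate \eqref{pair} over the remaining pairs and use \eqref{Gamma} and Lemma \ref{virial}. We find
\[
M^2-C\Lambda M\le CM\big(C_\tau\Lambda+e^{-\tau}M\big),
\]
where $C$ does not depend on $\tau$. Choose $\tau$ with $Ce^{-\tau}\le\frac12$. Then $M\le C\Lambda$, which is \eqref{ineq}.
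\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $V_1$ be the convolution of $V$ with a fixed mollifier supported in $B_1$, and let $V_2=V-V_1$. Then
\[
|\nabla V_1(x)|+|V_2(x)|\le C\osc_{B_1(x)}V\le CK|x|^{-2}.
\]
Theorem \ref{main2} applies with $L=1+(CK/\delta)^{1/2}$ and $|x|^2g\le CK$, and gives $M\le C(1+K)$. Finally $\int|\nabla u|^2\le CM$ by Lemma \ref{universal}.
\end{proof}

\section{Proof of the compactness and multiplicity results}\label{sec:comp}

In this section $V\in C^1(\R^3)$ has bounded gradient, and we take $V_1=V$, $V_2=0$. Let $u$ be a solution in $\Omega$, where $\Omega$ is a ball or $\R^3$. On $\partial\Omega$ we have $T\nu=|\nabla u|^2\nu$. Integrating \eqref{div} over $\Omega$ gives
\begin{equation}\label{total}
\int_{\partial\Omega}|\nabla u|^2\nu+\int_{\R^3}u^2\nabla V=0 .
\end{equation}
Let $\Sigma=\{x\cdot\omega>t\}$ be a half-space, with $|\omega|=1$. Integrating over $\Sigma\cap\Omega$ gives
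\begin{multline}\label{half}
\frac1{8\pi}\int_\Sigma\int_{\R^3\setminus\Sigma}\frac{(x-y)\cdot\omega}{|x-y|^3}u^2(x)u^2(y)\,dy\,dx
+\int_{\partial\Omega\cap\Sigma}|\nabla u|^2\,\nu\cdot\omega\\
+\int_\Sigma u^2\,\omega\cdot\nabla V=\int_{\partial\Sigma\cap\Omega}T\omega\cdot\omega .
\end{multline}
The first integrand is non-negative. The second term is absent if $\Omega=\R^3$, and is non-negative if the center of $\Omega$ is not in $\Sigma$. These identities give compactness for bounded sequences of solutions of any sign.

\begin{lemma}\label{compact}
Let $W$ satisfy $(H)$. Let $\varepsilon_j\in(0,1]$ converge to $\varepsilon_\infty$, and suppose that $V^j=1+\varepsilon_jW$ satisfies $(V)$ with $A$ independent of $j$. Let $u_j\ne0$ be solutions in $\Omega_j$ with potential $V^j$, bounded in $H^1$. Here either $\Omega_j=\R^3$ for all $j$, or the $\Omega_j$ are balls with radii $R_j\to\infty$. Assume one of the following:
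\begin{enumerate}
\item[(i)] $a<0$, $\varepsilon_j=1$, and the balls, if any, are centered at the origin;
\item[(ii)] $\int u_j^2\nabla W=0$, and either $m>1$, or $m=1$ and $\varepsilon_\infty=0$.
\end{enumerate}
Then a subsequence of $u_j$ converges in $H^1(\R^3)$ to a non-zero solution in $\R^3$ with potential $1+\varepsilon_\infty W$.
\end{lemma}

\begin{proof}
We first show that the sets $Z_j$ of Lemma \ref{decay} are uniformly bounded. We pass to subsequences freely and drop the index $j$.

Assume (i), and suppose that $D=\max_Z|x|\to\infty$. Let the maximum be attained at $D\omega$. Since $Z$ is covered by a bounded number of unit balls, there is $t\in[D/2,3D/4]$ such that $\dist(\partial\Sigma,Z)\ge cD$. By Lemma \ref{decay}, the right-hand side of \eqref{half} is $O(e^{-cD})$, and so is the mass outside $B_{2D}$. The set $\Sigma\cap B_{2D}$ contains a mass at least $c$, and $\omega\cdot\nabla V\ge cD^{-m-1}$ there by $(H)$. Thus \eqref{half} gives $cD^{-m-1}\le Ce^{-cD}$, which is absurd.

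Assume (ii), and suppose that $D=\operatorname{diam}Z\to\infty$. Take two points of $Z$ at distance $D$, and let $\omega$ be the direction of the segment joining them. We can choose $\Sigma$ so that $\partial\Sigma$ separates them and $\dist(\partial\Sigma,Z)\ge cD$. Exchanging the two sides if necessary, we may assume that the center of $\Omega$ is not in $\Sigma$. By Lemma \ref{decay}, the first term of \eqref{half} is at least $cD^{-2}$ and the right-hand side is $O(e^{-cD})$.

One of the two open half-spaces bounded by $\partial\Sigma$, say $\Sigma'$, does not contain the origin. The mass within distance $cD/2$ of $\partial\Sigma$ is exponentially small, and $|x|\ge cD/2$ in the rest of $\Sigma'$. Since $\int u^2\nabla W=0$,
\[
\Big|\int_\Sigma u^2\nabla V\Big|=\Big|\int_{\Sigma'}u^2\nabla V\Big|\le C\varepsilon D^{-m-1}+Ce^{-cD}=o(D^{-2}).
\]
This contradicts \eqref{half}. Hence $Z\subset B_C(z)$ for some point $z$. If $|z|\to\infty$, then $(H)$ and Lemma \ref{decay} give
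\[
0=\int u^2\,z\cdot\nabla W=-am|z|^{-m}\Big(\int u^2+o(1)\Big),
\]
which is again impossible.

In both cases we have proved that $|u_j|+|\nabla u_j|\le Ce^{-c|x|}$. Along a subsequence, $u_j\to u\ne0$ weakly in $H^1$ and strongly in $L^p$ for $2\le p<\infty$.

When the $\Omega_j$ are balls, we claim that $\int_{\partial\Omega_j}|\nabla u_j|^2\to0$. In case (i) this follows from the decay. In case (ii), let $x_j$ be a point of $\partial\Omega_j$ nearest to the origin. On $\partial\Omega_j$ we have
\[
1-\nu(x)\cdot\nu(x_j)=\frac{|x-x_j|^2}{2R_j^2}\le\frac{2|x|^2}{R_j^2}.
\]
The area of $\partial\Omega_j\cap B_r$ is at most $4\pi r^2$. So by \eqref{total} and the decay,
\[
\int_{\partial\Omega_j}|\nabla u_j|^2=\int_{\partial\Omega_j}|\nabla u_j|^2\big(1-\nu\cdot\nu(x_j)\big)\le CR_j^{-2}.
\]

Hence the boundary terms vanish in the limit when we test the equation with $\varphi\in C_c^\infty(\R^3)$, and $u$ is a solution in all of $\R^3$. Finally,
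\[
\int|\nabla u_j|^2=\int(\Psi_{u_j}-V^j)u_j^2\to\int(\Psi_u-1-\varepsilon_\infty W)u^2=\int|\nabla u|^2,
\]
so the convergence is strong.
\end{proof}

By \eqref{total}, the condition $\int u_j^2\nabla W=0$ is automatic when $\Omega_j=\R^3$.

We shall also use the second derivative of $J$. With respect to the norm $\|\cdot\|$ it has the form $J''(u)=\mathrm{Id}-\mathcal K(u)$, where
\[
\langle\mathcal K(u)\varphi,\varphi\rangle=\int\Psi_u\varphi^2+\frac1{4\pi}\iint\frac{(u\varphi)(x)\,(u\varphi)(y)}{|x-y|}\,dx\,dy .
\]
The operator $\mathcal K(u)$ is compact and self-adjoint, and depends continuously on $u\in H^1$ in the operator norm. We say that $u$ has property $(P_k)$ if $J''(u)\le0$ on a subspace of dimension $k$. This means that the $k$-th eigenvalue of $\mathcal K(u)$ is at least $1$. So $(P_k)$ is preserved under convergence in $H^1$, it fails for $u=0$, and no $u$ has it for all $k$.

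\begin{proof}[Proof of Theorem \ref{main3}]
(i) Choose $A\ge2$ in $(V)$. If $m>1$, then $|x|^2g$ is bounded. If $a<0$, then $g=0$ for large $|x|$. By Theorem \ref{main2} and Lemma \ref{universal}, the positive solutions are bounded in $H^1$. By Lemma \ref{compact} and the strong maximum principle, they form a compact set.

The same is true for the potential $V+h$, whose functional we denote by $J_h$. Consider the map $(u,h)\mapsto J_h'(u)$ on the open set where $u\not\equiv0$ in $B_1$. It is Fredholm of index zero in $u$. If its differential at a zero were not onto, there would be $\varphi\ne0$ in the kernel of $J_h''(u)$ with $u\varphi=0$ in $B_1$. With $\psi=(-\Delta)^{-1}(u\varphi)$ we have
\[
-\Delta\varphi+(V+h-\Psi_u)\varphi=u\psi,\qquad-\Delta\psi=u\varphi .
\]
On a small ball in $B_1$ where $u\ne0$ we get $\varphi=0$, and then $\psi=0$. Unique continuation for this system gives $\varphi\equiv0$, a contradiction. So $0$ is a regular value. By the transversality theorem \cite[Chapter 5]{Henry}, it is also a regular value of $J_h'$ on this set for a residual set of $h$. For such $h$ the positive solutions are isolated, and hence finite in number.

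(ii) We use a standard consequence of the Morse inequalities \cite{Milnor}, obtained by approximation with Morse functions. Let $F$ be a smooth proper function on a finite-dimensional manifold, with regular values $\alpha<\beta$. If $H_d(\{F\le\beta\},\{F\le\alpha\};\mathbb Z_2)\ne0$, then $F$ has a critical point with $\alpha<F<\beta$ at which the Hessian is non-positive on a subspace of dimension $d$.

For $u\ne0$ put
\[
I(u)=\max_{s>0}J(su)=\frac{\|u\|^4}{4\int\Psi_uu^2}.
\]
Fix $k\ge1$ and a $k$-dimensional space $E_k\subset C_c^\infty(B_1)$. Since $V$ is bounded,
\[
b=\sup\{I(v(\cdot-\xi)):v\in E_k\setminus\{0\},\ \xi\in\R^3\}<\infty .
\]
Let $R\ge1$, and let $E$ be a finite-dimensional space with $E_k\subset E\subset C_c^\infty(B_R)$. Denote its projective space by $\mathbb P(E)$. The function $F([v],\xi)=I(v(\cdot-\xi))$ is smooth, positive and bounded on $\mathbb P(E)\times\R^3$. Its gradient in $\xi$ is a positive multiple of $\int v^2(x-\xi)\nabla V(x)\,dx$. Below we take regular values $\alpha<0$ and $\beta\in(b,b+1)$.

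If $a<0$, we use the function $F(\cdot,0)$ on $\mathbb P(E)$ and $d=k-1$. The cycle $\mathbb P(E_k)$ lies in $\{F\le\beta\}$ and is non-zero in $H_{k-1}(\mathbb P(E);\mathbb Z_2)$.

If $a>0$, then by $(H)$ there is $\rho=\rho(R)$ such that $\xi\cdot\nabla_\xi F<0$ for $|\xi|\ge\rho$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,\rho]$ and $\chi(+\infty)=+\infty$. The function $\widetilde F=F-\chi(|\xi|)$ is proper, and all its critical points have $|\xi|<\rho$. For large $\rho'$, the product $\mathbb P(E_k)\times\overline B_{\rho'}$ is a relative cycle of $(\{\widetilde F\le\beta\},\{\widetilde F\le\alpha\})$. Its class is non-zero, because by the K\"unneth formula it has non-zero image in
\[
H_{k+2}\big(\mathbb P(E)\times\R^3,\ \mathbb P(E)\times(\R^3\setminus\{0\});\mathbb Z_2\big).
\]
So we may take $d=k+2$. We obtain a critical point of $F$ whose Hessian in the variable $[v]$ alone is non-positive on a subspace of dimension $k-1$.

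In both cases let $u=v(\cdot-\xi)$ correspond to the critical point, scaled so that $J(u)=I(u)$. Then $\|u\|^2=4I(u)\le4(b+1)$. The non-negative function $I-J$ vanishes at $u$. Hence $u$ is a critical point of $J$ on the translate of $E$ by $\xi$, and $J''(u)\le I''(u)$. By homogeneity, $u$ lies in the kernel of the restriction of $I''(u)$ to this space. Thus $u$ has property $(P_k)$.

Now let $E$ run through an increasing sequence of spaces whose union is dense in $H_0^1(B_R)$. The points $\xi$ stay bounded. By Rellich's theorem, a subsequence of the functions $u$ converges weakly to a solution in a ball $B_R(\xi_R)$. The convergence is strong, since $\|u\|^2=\int\Psi_uu^2$ along the sequence and in the limit. The limit has property $(P_k)$ and squared norm at most $4(b+1)$. Moreover $\xi_R=0$ if $a<0$, and $\int u^2\nabla V=0$ if $a>0$.

Letting $R\to\infty$ and using Lemma \ref{compact}, we obtain a solution $u_k$ in $\R^3$ with property $(P_k)$. If a subsequence of $(u_k)$ were bounded, Lemma \ref{compact} would give a limit having $(P_k)$ for all $k$. Hence $\|u_k\|\to\infty$. By part (i) and the strong maximum principle, $u_k$ changes sign for large $k$.

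By unique continuation, the identity $V=\Psi_{u_k}+\Delta u_k/u_k$ holds on a dense open set. So $u_k$ is not radial unless $V$ is. If $V$ is radial, we use spaces $E_k$ and $E$ of odd functions and the function $F(\cdot,0)$, whatever the sign of $a$. The critical points in the space of odd functions of $H^1_0(B_R)$ are solutions, and they satisfy $\int u^2\nabla V=0$ by symmetry. The argument above then gives odd solutions $u_k$, and these are not radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By $(H)$ and the decay of $U$, we have $\xi\cdot\nabla G(\xi)\ne0$ for large $|\xi|$. So $G$ has finitely many critical points.

Let $\varepsilon_j\to0$, and let $u_j$ be any positive solutions with potentials $1+\varepsilon_jW$. By Theorem \ref{main1} they are bounded in $H^1$. By Lemma \ref{compact} and Theorem \ref{known}, a subsequence converges in $H^1$ to some $U_\xi$. Since $\int u_j^2\nabla W=0$, we have $\nabla G(\xi)=0$. Thus for small $\varepsilon$ every positive solution is close to $U_{\xi_0}$ for some critical point $\xi_0$ of $G$.

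Near $U_{\xi_0}$ we use the Lyapunov--Schmidt reduction, as in \cite[Chapter 2]{AM}. Let $J_\varepsilon$ be the functional with potential $1+\varepsilon W$. Write $u=U_\xi+w$, with $w$ orthogonal in $H^1$ to the functions $\partial_iU_\xi$. By nondegeneracy and the implicit function theorem, the equation projected onto this orthogonal complement has a unique small solution $w(\varepsilon,\xi)$. It is smooth in $(\varepsilon,\xi)$, and $w(0,\xi)=0$. The solutions near $U_{\xi_0}$ correspond one-to-one to the critical points near $\xi_0$ of
\[
\xi\mapsto J_\varepsilon(U_\xi+w(\varepsilon,\xi))=J_0(U)+\varepsilon\,\mathcal G(\varepsilon,\xi),
\]
where $\mathcal G$ is smooth and $\mathcal G(0,\cdot)=G/2$. Since $\xi_0$ is nondegenerate, there is exactly one such solution $u_\varepsilon$ in a fixed neighborhood of $U_{\xi_0}$, and $u_\varepsilon\to U_{\xi_0}$ as $\varepsilon\to0$.

The operator $-\Delta+1+\varepsilon W-\Psi_{u_\varepsilon}$ is a small bounded perturbation of $-\Delta+1-\Psi_{U_{\xi_0}}$, whose lowest eigenvalue $0$ is simple and isolated. Hence $0$ is also the lowest eigenvalue of the perturbed operator, and $u_\varepsilon>0$. This proves the first assertion.

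For $W=(1+|x|^2)^{-m/2}$ the function $G$ is radial. For $\xi=(r,0,0)$ with $r>0$,
\[
\partial_1G(\xi)=\int_{x_1>0}\partial_1W(x)\big(U^2(x-\xi)-U^2(x+\xi)\big)\,dx<0 .
\]
Also $\Delta G(0)=-\int\nabla W\cdot\nabla U^2<0$. So the origin is the only critical point of $G$, and it is nondegenerate. The positive solution is unique, and therefore radial.
\end{proof}

We end with two remarks on the hypotheses.

\begin{remark}\label{sharp}
The linear dependence on $K$ in Theorem \ref{main1} cannot be improved. Fix a smooth radial function $S\ge0$ with $S=0$ in $B_1$ and $S(y)=|y|-2$ for $|y|\ge3$. For $\lambda\ge1$ put
\[
u(x)=\lambda^{-1}e^{-\lambda S(x/\lambda)},\qquad P_\lambda=\frac1{8\pi|y|}*e^{-2\lambda S}.
\]
Then $\Psi_u(x)=P_\lambda(x/\lambda)$, and $u$ is a positive solution of \eqref{SN} with
\[
V(x)=\big(P_\lambda+|\nabla S|^2-\lambda^{-1}\Delta S\big)(x/\lambda).
\]
Since $\mathbf 1_{B_1}\le e^{-2\lambda S}\le e^{-2S}$, the function $P_\lambda$ is comparable to $(1+|y|)^{-1}$ and $|\nabla P_\lambda|\le C(1+|y|)^{-2}$, uniformly in $\lambda$. Hence for large $\lambda$ the potential satisfies $(V)$ with a fixed $A$, tends to $1$ at infinity, and has $|\nabla V|\le C\lambda(\lambda+|x|)^{-2}$. Thus $K\le C\lambda$, while $\int u^2\ge\frac{4\pi}3\lambda$.
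\end{remark}

\begin{remark}
If $m\ge1$ but $m+\theta<2$, the expansion \eqref{tail} alone does not make $K$ finite, because the remainder may oscillate. We make no claim for such remainders beyond \eqref{ineq}. In the Coulomb case of $(H)$, that is $m=1$ and $a>0$, Theorem \ref{main1} bounds all positive solutions, but we have proved compactness only in the setting of Theorem \ref{main4}. In this case the first and third terms of \eqref{half} have the same order, and our argument does not prevent a bounded number of bumps from escaping to infinity.
\end{remark}

\end{document}
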